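\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tc}{T_{\mathrm{couple}}}
\newcommand{\As}{A_{\mathrm{s}}}
\newcommand{\An}{A_{\mathrm{n}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Coupling, heat flow, immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper settles the existence problem for immersed (co-adapted) couplings of linear parabolic stochastic equations driven by finitely many Brownian motions. If such an equation has successful couplings of any kind from all pairs of starting points, then it has successful couplings which only switch between reflection and synchronization of the noise, and under which the two solutions generate the same filtration. This happens exactly when the equation is null controllable and has no unstable spectrum. Thus the entire temperature profile of a rod can be coupled in finite time, without looking ahead, through one Brownian motion acting at one end. Likewise Brownian motion can be coupled together with infinitely many Ornstein--Uhlenbeck functionals with separated rates precisely when the rates satisfy the M\"untz condition. We also couple the heat equation in any dimension, with noise confined to an arbitrary open set. For stable equations the couplings attain the best possible exponential rate. A delay equation shows that parabolicity cannot be dropped.
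\end{abstract}

\section{Introduction}\label{sec:intro}

A coupling of a Markov process is a joint construction of two copies $X$, $\widetilde X$ with different starting points. It is \emph{successful} if the time $\Tc$ after which the copies agree is almost surely finite. Successful couplings exist whenever the laws of the copies merge in total variation (Goldstein \cite{Gol}), but the general construction lets each copy consult the future of the other. Stochastic calculus can be applied to the pair only when this is forbidden. We use the terminology of Kendall \cite{K15}.

\begin{defn}
A coupling is \emph{immersed} if the martingales of each copy remain martingales in a filtration to which both copies are adapted. It is an \emph{equi-filtration} coupling if, moreover, the two copies have the same natural filtration.
\end{defn}

A long-running programme asks which functionals of Brownian motion can be coupled along with it in an immersed way. Positive answers are known for the time integral and the stochastic area (Ben Arous, Cranston and Kendall \cite{BCK}), for finitely many iterated time integrals (Kendall and Price \cite{KP}), for all the areas of a multidimensional motion \cite{K07}, and for the local time at zero \cite{K15}. The last of these uses one stage of reflection and one of synchronization, and \cite{K15} proposes this pattern as a building block for other problems. In each of these results the number of functionals is finite.

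In infinite dimensions exact immersed couplings are known when the noise is non-degenerate; see Da Prato, Debussche and Tubaro \cite{DDT} and Candellero and Kendall \cite{CK}. For degenerate noise the usual practice is to shift the noise by Girsanov's theorem, which gives up immersion, and often to ask only for coupling at time infinity \cite{HMS}. We know of no earlier exact immersed coupling for a parabolic partial differential equation whose noise is finite-dimensional or acts on only part of the domain.

The objective of this paper is to show that, for linear parabolic equations with finite-dimensional noise, the requirement of immersion is no obstacle at all. Consider
\begin{equation}\label{eq:main}
\dd X=AX\,\dd t+B\,\dd W,\qquad\text{that is,}\qquad X_t=S(t)x+\int_0^tS(t-s)B\,\dd W_s .
\end{equation}
Here $A$ generates a strongly continuous \emph{analytic} semigroup $S$ on a real separable Hilbert space $H$; this is what we mean by parabolic. The process $W$ is a standard (cylindrical) Brownian motion on a real separable Hilbert space $U$, and $B:U\to H$ is injective and Hilbert--Schmidt. The solution has continuous paths \cite{DZ}. Boundary and pointwise noise are included by taking $H$ to be a Sobolev space of negative order.

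\begin{defn}
Put $\mathcal L_Tu=\int_0^TS(s)Bu(s)\,\dd s$ for $u\in L^2([0,T];U)$. The equation is \emph{null controllable at time $T$} if $S(T)x$ lies in the range of $\mathcal L_T$ for every $x\in H$.
\end{defn}

In that case the solution $u$ of $\mathcal L_Tu=S(T)x$ of least norm is a bounded linear function of $x$, by the closed graph theorem. The norm of this function is the \emph{cost} at time $T$.

Our main result (Theorem~\ref{thm:main}) states that for finite-dimensional $U$ the following are equivalent:
\begin{itemize}
\item every pair of starting points has a successful coupling;
\item every pair has a successful equi-filtration coupling made of reflections and synchronizations;
\item the equation is null controllable at some time, and $A$ has no spectrum in $\{\Re z>0\}$.
\end{itemize}
Nothing is assumed about self-adjointness, eigenvectors, multiplicities or gaps between eigenvalues. The equivalence of the first and third statements is essentially the Liouville theorem of Priola and Zabczyk \cite{PZ}. The new content is the second statement, of which the theorem of Kendall and Price is the case of one nilpotent Jordan block. The equivalence extends to infinite-dimensional noise under a mild bound on the cost. For stable equations the exponential rate of coupling can be made equal to the spectral gap (Theorem~\ref{thm:rate}).

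The difficulty is that the difference of the two noises must be a martingale, so a deterministic control cannot be applied to it. Moreover, a reflection meant to correct one mode disturbs infinitely many others. We exploit the fact that reflection moves the difference by a small amount $a$ in a time of order $|a|^2$, which is the device behind Dudley's representation theorem \cite{Dud}. A burst of reflection therefore acts almost as an impulse control, and its error can be handed on to a later round. Infinitely many rounds must then be fitted into a finite time. As in Lebeau and Robbiano \cite{LR}, each round controls the slow modes and lets the fast modes decay. However, our hypothesis gives no control in short times at all. The necessary estimates are obtained instead from function theory in a sector.

Section~\ref{sec:impulses} describes the impulses. Section~\ref{sec:moments} uses them to solve an infinite moment problem, in the tradition of Fattorini and Russell \cite{FR} but with a martingale in place of the control. Section~\ref{sec:parabolic} proves the main results. Section~\ref{sec:examples} gives applications and a counterexample, and Section~\ref{sec:conclusion} records what is left open.

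\section{Coupling by impulses}\label{sec:impulses}

The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Switching between reflection and synchronization}

Let $\widetilde X$ solve \eqref{eq:main} with noise $\widetilde W$ and starting point $\widetilde x$. Put $M=W-\widetilde W$ and $\Delta=X-\widetilde X$, so that
\[
\Delta_t=S(t)\Delta_0+\int_0^tS(t-s)B\,\dd M_s .
\]

\begin{defn}
A \emph{switching coupling} is given by $\dd\widetilde W=\dd W-2e_t\langle e_t,\dd W\rangle$, where $e_t$ is either $0$ (\emph{synchronization}) or a unit vector of $U$ (\emph{reflection in direction $e_t$}). The process $e$ is constant between consecutive members of a closed well-ordered set of switching times. Each switching time, and the value of $e$ which follows it, is determined by the path of $M$ up to that time.
\end{defn}

\begin{lem}\label{lem:equi}
Every switching coupling is an equi-filtration coupling.
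\end{lem}

\begin{proof}
We have $\dd M=2e\langle e,\dd W\rangle=-2e\langle e,\dd\widetilde W\rangle$. So the rule which produces $M$ from $W$ also produces it from $-\widetilde W$. By induction over the switching times, using continuity at their accumulation points, $M$ is adapted to the filtration of either noise. Hence $W$ and $\widetilde W$ generate the same filtration $(\F_t)$. By L\'evy's characterization $\widetilde W$ is a Brownian motion.

For $\varphi$ in the domain of $A^*$,
\[
\langle W_t,B^*\varphi\rangle=\langle X_t-x,\varphi\rangle-\int_0^t\langle X_s,A^*\varphi\rangle\,\dd s .
\]
The vectors $B^*\varphi$ are dense in $U$, since $B$ is injective. Thus $X$ generates $(\F_t)$, and likewise so does $\widetilde X$.
\end{proof}

We use some standard facts about analytic semigroups \cite{EN,Haa}. There are $\omega\ge0$ and $\theta_0<\pi/2$ such that $\Lambda=\omega-A$ has spectrum in
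\[
\Omega=\{z:|\arg z|<\theta_0,\ |z|>1\},
\]
with $\|(z-\Lambda)^{-1}\|\le C/(1+|z|)$ outside $\Omega$. The operators $e^{-t\Lambda}=e^{-\omega t}S(t)$ are injective and uniformly bounded, and $\|\Lambda e^{-t\Lambda}\|\le C/t$. Writing $N_t=\int_0^te^{-\omega s}\,\dd M_s$, we have
\begin{equation}\label{eq:delta}
e^{-\omega t}\Delta_t=e^{-t\Lambda}\Delta_0+\int_0^te^{-(t-s)\Lambda}B\,\dd N_s .
\end{equation}

\subsection{Impulses and rounds}

Let $[s,s+h]\subset[0,1]$ and let $a\in U$ be $\F_s$-measurable. To apply the \emph{impulse} $a$ at time $s$ with \emph{allowance} $h$, reflect in direction $a/|a|$ until the deficit
\[
Y_r=a-(N_r-N_s)
\]
vanishes or time $s+h$ is reached, and then synchronize. The impulse is \emph{complete} if $Y_{s+h}=0$. The process $|Y|$ is a Brownian motion absorbed at zero, run at a deterministic rate of at least $4e^{-2\omega}$. So the martingale property and the reflection principle give
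\begin{equation}\label{eq:impulse}
\E\bigl[|Y_r|\,\big|\,\F_s\bigr]=|a|,\qquad
\Prob[Y_{s+h}\ne0\,|\,\F_s]\le e^{\omega}|a|/\sqrt h .
\end{equation}
For a continuously differentiable function $F$, scalar or operator valued,
\begin{equation}\label{eq:parts}
\int_s^{s+h}F(r)\,\dd N_r=F(s)a-F(s+h)Y_{s+h}+\int_s^{s+h}F'(r)Y_r\,\dd r .
\end{equation}
Thus a complete impulse imitates a jump of size $a$, with mean relative error of order $h$.

Our constructions proceed in \emph{rounds} $n=0,1,\dots$, which occupy consecutive deterministic intervals $[t_n,t_{n+1}]\subset[0,\eps]$, where $t_0=0$ and $\eps\le\frac12$. Each round contains finitely many non-overlapping impulses, and the noises are otherwise synchronized. If a round contains an incomplete impulse then the construction is \emph{abandoned}: all later rounds are cancelled.

\begin{lem}\label{lem:rounds}
Fix an integer $K\ge2$ and a non-decreasing sequence $k_n\ge1$ with $k_{n+4K}\le2k_n$ and $\sum e^{-k_n}<\infty$. Let $\delta_n\ge0$ be $\F_{t_n}$-measurable, with $\delta_0$ deterministic. Suppose that
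\begin{enumerate}
\item the impulses of round $n$ are $\F_{t_n}$-measurable, their norms sum to at most $e^{Kk_n}\delta_n$, and their allowances are at least $e^{-Kk_n}$;
\item $\E[\delta_{n+1}\,|\,\F_{t_n}]\le e^{-k_n}\delta_n$.
\end{enumerate}
Then $\delta_n\to0$ almost surely. Moreover, with $C$ independent of $\delta_0$,
\begin{equation}\label{eq:rounds}
\Prob[\text{abandonment}]+\E\Bigl|\int_0^\eps e^{-(2\eps-r)\Lambda}B\,\dd N_r\Bigr|\le C\delta_0 .
\end{equation}
\end{lem}

\begin{proof}
We have $\E\delta_n\le\delta_0\exp(-\sum_{j<n}k_j)$. For $n\ge4K$ the last $4K$ terms of the sum are each at least $k_n/2$, so $\E\delta_n\le\delta_0e^{-2Kk_n}$. Hence
\[
\sum_ne^{3Kk_n/2}\,\E\delta_n\le C\delta_0 .
\]
This shows that $\delta_n\to0$, and by \eqref{eq:impulse} it bounds the probability of abandonment. The function $F(r)=e^{-(2\eps-r)\Lambda}B$ and its derivative are bounded on $[0,\eps]$. So by \eqref{eq:impulse} and \eqref{eq:parts} an impulse $a$, complete or not, contributes at most $C\,\E|a|$ to the expectation in \eqref{eq:rounds}. These contributions sum to at most $C\delta_0$.
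\end{proof}

\section{Coupling infinitely many linear functionals}\label{sec:moments}

In this section $U=\R^m$. Write $\Sigma_\alpha=\{z\ne0:|\arg z|<\alpha\}$, and fix angles $\theta_0<\theta_1<\theta<\pi/2$. Let $\Z=(\lambda_j)$ be a finite or infinite sequence in $\Sigma_{\theta_1}$, with repetitions allowed, which is symmetric under complex conjugation and satisfies
\begin{equation}\label{eq:muntz}
\sum_j1/|\lambda_j|<\infty .
\end{equation}
Let $\A$ be the space of bounded analytic functions $\Sigma_\theta\to\mathbb C^m$ which are real on the real axis, with the supremum norm. Write $g\equiv g'$ if $g-g'$ vanishes on $\Z$, counting multiplicity. Given $g\in\A$, we seek a coupling under which
\begin{equation}\label{eq:symbol}
G_t(z)=e^{-tz}g(z)+\int_0^te^{-(t-s)z}\,\dd N_s
=e^{-tz}g(z)+N_t-z\int_0^te^{-(t-s)z}N_s\,\dd s
\end{equation}
comes to satisfy $G_t\equiv0$. The second expression shows that $G_t\in\A$, and that $G_t(z)$ is continuous in $t$, locally uniformly in $z$.

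\subsection{A deterministic round}

Put $p=\pi/(2\theta)>1$. For $R\ge1$ we count the modes slower than $R$ by means of
\[
k(R)=1+\log R+\sum_j\log\bigl(1+(R/|\lambda_j|)^p\bigr).
\]
This function is increasing, and
\begin{equation}\label{eq:k}
k(\rho R)\le\rho^pk(R)\quad(\rho\ge1),\qquad\int_1^\infty\frac{k(R)}{R^2}\,\dd R<\infty .
\end{equation}
The first assertion follows from $\log(1+ax)\le a\log(1+x)$ for $a\ge1$. The second follows from \eqref{eq:muntz}, since $\int_0^\infty x^{-2}\log(1+x^p)\,\dd x$ is finite for $p>1$. It is essential here that the sector is narrower than a half-plane.

\begin{lem}\label{lem:det}
There is $K_0\ge3$, depending only on the angles, with the following property. Let $R\ge1$, $k=k(R)$ and $\tau=K_0k/R$. For each $g\in\A$ there are $a_0,\dots,a_{\nu-1}\in\R^m$ with $\nu\le2k$, and $g^*\in\A$, all depending linearly on $g$, such that
\[
e^{-\tau z}g+\sum_{l<\nu}a_le^{-(\tau-l/R)z}\equiv g^*,\qquad
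\sum_l|a_l|\le e^{K_0k}\|g\|,\qquad
\|g^*\|\le\tfrac12e^{-k}\|g\| .
\]
\end{lem}

\begin{proof}
\emph{Slow modes.} Let $\lambda_1,\dots,\lambda_\nu$ be the members of $\Z$ of modulus at most $R$. By the definition of $k$,
\[
\nu\le k/\log2\le2k,\qquad\prod_{j\le\nu}R/|\lambda_j|\le e^k .
\]
The variable $y=e^{z/R}$ is injective on $|z|\le2R$. Let $\sum_{l<\nu}a_ly^l$ be the Hermite interpolant of $-g$, viewed as a function of $y$, at the nodes $y_j=e^{\lambda_j/R}$. Its coefficients are real by symmetry.

Fix $\theta'\in(\theta_1,\theta)$, and let $\zeta$ run over the boundary of $\Sigma_{\theta'}\cap\{|\zeta|<2R\}$. For $j\le\nu$,
\[
|e^{\zeta/R}-y_j|\ge c|\zeta-\lambda_j|/R\ge c|\lambda_j|/R .
\]
The image of this contour in the $y$-plane has bounded length. So Cauchy's formula bounds the divided difference at $y_1,\dots,y_j$ by $C\|g\|\prod_{i\le j}(CR/|\lambda_i|)$. The coefficients of $\prod_{i<j}(y-y_i)$ have moduli summing to at most $(1+e)^{j-1}$. Newton's interpolation formula now gives $\sum|a_l|\le e^{Ck}\|g\|$. Consequently
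\[
r(z)=e^{-\nu z/R}\Bigl(g(z)+\sum_{l<\nu}a_le^{lz/R}\Bigr)
\]
belongs to $\A$, vanishes at $\lambda_1,\dots,\lambda_\nu$, and satisfies $\|r\|\le e^{Ck}\|g\|$.

\emph{Fast modes.} We construct a scalar multiplier $\chi$ which equals $1$ at the other members of $\Z$ and is very small near the origin. Put $w=(z/R)^p$, which maps $\Sigma_\theta$ onto $\{\Re w>0\}$, and put $w_j=(\lambda_j/R)^p$. Then $\sum_{|w_j|>1}1/|w_j|\le k/\log2$. The Blaschke product
\[
\Theta=\prod_{|w_j|>1}\frac{1-w/w_j}{1+w/\overline{w_j}}
\]
has modulus at most $1$ for $\Re w>0$. On the disc $|w|\le\frac12$ it is analytic and zero-free, with
\[
|1/\Theta|\le\exp\Bigl(\tfrac32\sum_{|w_j|>1}1/|w_j|\Bigr)\le e^{3k}.
\]

Set $v=w/(1+w)$. If $|v|\le\frac13$ then $|w|\le\frac12$, so the coefficient of $v^i$ in the Taylor series of $1/\Theta$ has modulus at most $e^{3k}3^i$. Let $P$ be the sum of the first $q=\lceil k\rceil$ terms, and let $\chi=1-\Theta P$.

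For $z\in\Sigma_\theta$ we have $|v|\le\min(1,|w|)\le|z|/R$. If $|v|\le\frac16$ then $|\chi|\le|1/\Theta-P|\le2e^{3k}(3|v|)^q$. Otherwise $|\chi|\le1+|P|\le2e^{3k}3^q$. In both cases
\[
|\chi(z)|\le2e^{3k}(18|z|/R)^q .
\]
Also $\chi$ is real on the real axis, and $r\chi\equiv r$.

Take $g^*=e^{-(\tau-\nu/R)z}r\chi$, which satisfies the required congruence. Since $\tau-\nu/R\ge(K_0-2)q/(2R)$, putting $\beta=\frac12(K_0-2)\cos\theta$ gives
\[
\|g^*\|\le2e^{3k}\|r\|\,\sup_{x>0}\bigl(18xe^{-\beta x}\bigr)^q\le e^{Ck}\Bigl(\frac{18}{e\beta}\Bigr)^q\|g\| .
\]
The constant $C$ does not involve $K_0$, so it suffices to take $K_0$ large.
\end{proof}

\subsection{Solution of the moment problem by a martingale}

\begin{thm}\label{thm:moments}
For each $\eps\in(0,\frac12]$ there is $C$ such that, for every $g\in\A$, some switching coupling on $[0,\eps]$ achieves $G_\eps\equiv0$ with probability at least $1-C\|g\|$. This coupling satisfies \eqref{eq:rounds} with $\delta_0=\|g\|$.
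\end{thm}

\begin{proof}
Let $K\ge K_0$ be an integer, to be fixed below in terms of the angles alone. Put $R_n=R_02^{n/(4Kp)}$ and $k_n=k(R_n)$, and let round $n$ have length $K_0k_n/R_n$. By \eqref{eq:k} the lengths sum to at most $\eps$ if $R_0$ is large. Also $k_{n+4K}\le2k_n$ and $\sum e^{-k_n}\le\sum1/R_n<\infty$.

Set $g_0=g$. Suppose that no earlier round has led to abandonment, and that $G_{t_n}\equiv g_n$. Apply Lemma~\ref{lem:det} to $g_n$ with $R=R_n$. Apply the resulting impulses $a_l$ at times $t_n+l/R_n$, each with allowance $h=e^{-Kk_n}\le1/R_n$, and write $Y^l$ for their deficits. If all are complete, then \eqref{eq:parts} shows that $G_{t_{n+1}}\equiv g_{n+1}$, where
\[
g_{n+1}(z)=g_n^*(z)+\sum_l\int_{t_n+l/R_n}^{t_n+l/R_n+h}ze^{-(t_{n+1}-r)z}\,Y^l_r\,\dd r .
\]
Otherwise put $g_j=0$ for all $j>n$.

In these integrals $t_{n+1}-r\ge1/R_n$, so $|ze^{-(t_{n+1}-r)z}|\le CR_n\le Ce^{k_n}$ on $\Sigma_\theta$. By \eqref{eq:impulse},
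\[
\E\bigl[\|g_{n+1}\|\,\big|\,\F_{t_n}\bigr]\le\bigl(\tfrac12e^{-k_n}+Ce^{(1+K_0-K)k_n}\bigr)\|g_n\|\le e^{-k_n}\|g_n\|
\]
once $K$ is large enough. Thus Lemma~\ref{lem:rounds} applies with $\delta_n=\|g_n\|$.

If the construction is never abandoned then $G_{t_n}\equiv g_n$ for all $n$, while $\|g_n\|\to0$. With $t_\infty=\lim t_n$ we have $G_{t_n}\to G_{t_\infty}$ locally uniformly, and therefore $G_{t_\infty}\equiv0$. Synchronization preserves this until time $\eps$.
\end{proof}

\section{Equi-filtration couplings of parabolic equations}\label{sec:parabolic}

Say that \eqref{eq:main} has \emph{local couplings in time $T_*$} if there is $C$ such that each pair of starting points has a switching coupling on $[0,T_*]$ with
\begin{equation}\label{eq:local}
\Prob[\Delta_{T_*}\ne0]\le C|\Delta_0|,\qquad\E|\Delta_{T_*}|\le C|\Delta_0| .
\end{equation}
We first construct local couplings, and then deal with distant starting points. All the constructions depend measurably on $\Delta_0$, so they may be restarted at stopping times.

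\subsection{Finitely many Brownian motions}

Let $U=\R^m$, let $b_1,\dots,b_m$ be the images under $B$ of the coordinate vectors, and suppose the equation is null controllable at time $T$. We need a sequence $\Z$ on which the coupling problem becomes a moment problem. It comes from a determinant, much as the minimal function of an operator does in the theory of Sz.-Nagy and Foias \cite{SNF}.

For a compactly supported finite signed measure $\mu$ on $[0,\infty)$, put $S(\mu)=\int S(s)\,\mu(\dd s)$. This takes convolutions to products. Null controllability provides $u_{ji}\in L^2[0,T]$ such that $S(T)b_i=\sum_j\int_0^Tu_{ji}(s)S(s)b_j\,\dd s$. Equivalently,
\[
\sum_jS(\mu_{ji})b_j=0\quad\text{for each }i,\qquad\text{where }\mu_{ji}=\mathbf 1_{i=j}\,\delta_T-u_{ji}(s)\,\dd s .
\]
Let $\mu$ be the determinant of $(\mu_{ji})$ in the commutative convolution algebra. Multiplying by the adjugate matrix gives
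\begin{equation}\label{eq:annihilate}
S(\mu)b_j=0\qquad(j=1,\dots,m).
\end{equation}
The measure $\mu$ is $\delta_{mT}$ plus an absolutely continuous measure, so it is not zero. Hence
\[
D(z)=\int e^{(\omega-z)s}\,\mu(\dd s)
\]
is a non-zero entire function, real on the real axis and bounded on $\{\Re z>0\}$. Its zeros in that half-plane satisfy the Blaschke condition $\sum\Re\lambda/(1+|\lambda|^2)<\infty$. We take $\Z$ to be the sequence of its zeros in $\Sigma_{\theta_1}$, which therefore satisfies \eqref{eq:muntz}.

If $f$ is analytic on $\Sigma_{\theta_1}$ and decays exponentially on $\overline\Omega$, define
\[
f(\Lambda)=\frac1{2\pi i}\int_{\partial\Omega}f(z)(z-\Lambda)^{-1}\,\dd z .
\]
This functional calculus is multiplicative and sends $e^{-tz}$ to $e^{-t\Lambda}$ for $t>0$ \cite{Haa}. In particular $(fD)(\Lambda)=f(\Lambda)S(\mu)$, by Fubini's theorem.

\begin{lem}\label{lem:division}
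If $G=(G^1,\dots,G^m)\in\A$ and $G\equiv0$, then $(e^{-z}G^j)(\Lambda)b_j=0$ for each $j$.
\end{lem}

\begin{proof}
The function $f=G^j/D$ is analytic on $\Sigma_{\theta_1}$. We claim that $|f(z)|\le Ce^{C|z|}$ on $\overline\Omega$.

Rescale $\mu$ so that $|D|\le1$ on the right half-plane, and choose $z_0>0$ with $D(z_0)\ne0$. The variable $\zeta=(z-z_0)/(z+z_0)$ ranges over the unit disc. In this variable $-\log|D|$ is non-negative and superharmonic, so its mean over each circle centred at $0$ is at most $-\log|D(z_0)|$.

Let $z\in\overline\Omega$, with image $\zeta$, and put $d=1-|\zeta|$. Since $1-|\zeta|^2=4z_0\Re z/|z+z_0|^2$, we have $d\ge c/|z|$. The hyperbolic distance from $z$ to the sides of $\Sigma_{\theta_1}$ is bounded below. So, for a small constant $c$, the disc of radius $cd$ about $\zeta$ lies in the image of $\Sigma_{\theta_1}$. This disc is contained in an annulus of width $2cd$ centred at $0$. The mean of $-\log|D|$ over the disc is therefore at most $C/d\le C|z|$. As $\log|f|$ is subharmonic and at most $\log\|G\|-\log|D|$, the claim follows.

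For large $t$ the function $e^{-tz}f$ thus decays exponentially on $\overline\Omega$. By \eqref{eq:annihilate},
\[
e^{-(t-1)\Lambda}(e^{-z}G^j)(\Lambda)b_j=(e^{-tz}f)(\Lambda)\,S(\mu)b_j=0 .
\]
The lemma follows because $e^{-(t-1)\Lambda}$ is injective.
\end{proof}

\begin{prop}\label{prop:finite}
If $U$ is finite-dimensional and \eqref{eq:main} is null controllable at time $T$, then it has local couplings in every time $T_*>T$.
\end{prop}

\begin{proof}
Choose $\eps\le\frac12$ with $T+2\eps\le T_*$. Synchronize for time $T$ and then reset the clock to zero. The difference is now $\mathcal L_Tu$ with $\|u\|_{L^2}\le C|x-\widetilde x|$. Put
\[
g(z)=\int_0^Te^{(\omega-z)s}u(s)\,\dd s ,
\]
so that $g\in\A$ and $\|g\|\le C|x-\widetilde x|$. Run the coupling of Theorem~\ref{thm:moments}, and then synchronize. By \eqref{eq:delta}, \eqref{eq:symbol}, integration by parts and Fubini's theorem,
\[
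e^{-\omega\eps}e^{-\Lambda}\Delta_\eps=\sum_j(e^{-z}G_\eps^j)(\Lambda)\,b_j .
\]
By Lemma~\ref{lem:division} and injectivity, $\Delta_\eps=0$ whenever $G_\eps\equiv0$. This gives the first bound in \eqref{eq:local}. The second follows from \eqref{eq:delta} at time $2\eps$ together with \eqref{eq:rounds}.
\end{proof}

\subsection{Infinitely many Brownian motions}

The determinant is not available for general $U$, and we assume instead a bound on the cost.

\medskip\noindent
\textbf{Condition (L).} There is a non-increasing $\Phi:(0,1]\to[1,\infty)$ with $\int_0^1\log\Phi(t)\,\dd t<\infty$, such that \eqref{eq:main} is null controllable at each time $t\le1$ with cost at most $e^{\Phi(t)}$.

\medskip\noindent
This allows costs as large as $\exp\exp(t^{-\alpha})$ with $\alpha<1$.

\begin{prop}\label{prop:infinite}
Under \textup{(L)} there are local couplings in every time $T_*>0$.
\end{prop}

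\begin{proof}
We may suppose that $\Phi(t)\ge1/t$. For large $k$ put $\sigma(k)=2\inf\{t:\Phi(t)\le k\}$. This function is non-increasing, and $2/k\le\sigma(k)\le1$. The cost at time $\sigma(k)$ is at most $e^k$. By Fubini's theorem $\int^\infty\sigma(k)\,\dd k/k<\infty$.

Take $K=3$ and $k_n=k_02^{n/12}$, and let round $n$ have length $2\sigma(k_n)$. For large $k_0$ these lengths sum to at most $\eps=\frac12\min(1,T_*)$. Let $\delta_n=e^{-\omega t_n}|\Delta_{t_n}|$ until abandonment, and $\delta_n=0$ afterwards.

Consider round $n$, measure time from its start, and write $k=k_n$ and $\sigma=\sigma(k)$. Let $y=e^{-\omega t_n}\Delta_{t_n}$. There is a control $u$ with
\[
e^{-\sigma\Lambda}y+\int_0^\sigma e^{-(\sigma-r)\Lambda}Bu(r)\,\dd r=0,\qquad\|u\|_{L^1}\le Ce^k\delta_n .
\]
Divide $[0,\sigma]$ into equal cells of length $h\in[e^{-3k},2e^{-3k}]$. At the start $s_l$ of each cell apply the impulse $a_l=\int_{s_l}^{s_l+h}u$ with allowance $h$. Put $F(r)=e^{-(2\sigma-r)\Lambda}B$. If all the impulses are complete, then \eqref{eq:delta} and \eqref{eq:parts} give
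\[
\delta_{n+1}=\Bigl|\sum_l\int_{s_l}^{s_l+h}\Bigl(\bigl(F(s_l)-F(r)\bigr)u(r)+F'(r)Y_r^l\Bigr)\dd r\Bigr| .
\]
On $[0,\sigma]$ we have $\|F'\|\le C/\sigma\le Ck$. So, for large $k_0$,
\[
\E[\delta_{n+1}\,|\,\F_{t_n}]\le Ckh\|u\|_{L^1}\le e^{-k}\delta_n,\qquad\sum_l|a_l|\le e^{3k}\delta_n .
\]
Lemma~\ref{lem:rounds} applies. If there is no abandonment then $\Delta_{t_n}\to0$, so $\Delta_\eps=0$ by continuity and synchronization. Both bounds in \eqref{eq:local} now follow from \eqref{eq:rounds}.
\end{proof}

\subsection{Neutral modes}

Synchronization makes the stable modes small. Modes on the imaginary axis may rotate and grow polynomially, so they need active treatment. We use impulses on a long time scale, reflecting only when the rotations are in a chosen phase.

\begin{lem}\label{lem:neutral}
Suppose that $H$ is finite-dimensional, that $A$ has purely imaginary spectrum, and that \eqref{eq:main} is null controllable. For each $\delta>0$ and each pair of starting points there is a switching coupling which reaches $|\Delta|\le\delta$ in almost surely finite time.
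\end{lem}

\begin{proof}
\emph{Scaling.} By the real Jordan form, $A=\As+\An$ with commuting summands, and $H=V_0\oplus\dots\oplus V_d$, where $\As V_j\subset V_j$, $\An V_j=V_{j+1}$ and $V_{d+1}=0$. Choose an inner product which makes the $V_j$ orthogonal and $\As$ skew. Let $P_0$ be the projection on $V_0$.

For $L\ge1$ let $\Gamma_L$ act as $L^{-j}$ on $V_j$, and put $|y|_L=|\Gamma_Ly|$. Then
\begin{equation}\label{eq:scaling}
\Gamma_Le^{tA}=e^{t\As}e^{(t/L)\An}\Gamma_L,\qquad\Gamma_L=P_0+O(1/L).
\end{equation}
In finite dimensions null controllability means that the vectors $A^jBe$ span $H$. Since $P_0A=\As P_0$, the vectors $e^{-\varphi\As}P_0Be$, for real $\varphi$ and unit $e\in U$, span $V_0$. It follows that $H$ has a basis of vectors
\[
v_l=e^{-s_l\An}e^{-\varphi_l\As}P_0Be_l,\qquad s_l\in(0,1).
\]
After a small perturbation the $s_l$ are distinct.

\emph{One stage.} Let $\xi>0$ be small, and put
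\[
E_l=\bigl\{t\in[s_lL,(s_l+\xi)L]:\|e^{-t\As}-e^{-\varphi_l\As}\|_{\mathrm{HS}}<\xi\bigr\}.
\]
These are disjoint subsets of $[0,L]$, and each is a finite union of intervals. By almost periodicity there are $\kappa>0$ and $L_0\ge1/\xi$, depending on $\xi$, such that each $E_l$ has length at least $\kappa L$ when $L\ge L_0$.

Suppose that $L\ge L_0$ and $|\Delta_0|_L\le\eta\sqrt L$. Write $\Gamma_L\Delta_0=-\sum a_lv_l$, so that $|a_l|\le C|\Delta_0|_L$. During $E_l$ reflect in direction $e_l$ until the accumulated increment $m_l$ of $\langle e_l,M\rangle$ over $E_l$ reaches $a_l$. Synchronize at all other times in $[0,L]$.

By \eqref{eq:scaling}, on $E_l$ we have $\Gamma_Le^{-tA}Be_l=v_l+\psi_l(t)$ with $|\psi_l|\le C\xi$. Therefore
\[
|\Delta_L|_L\le C\sum_l\Bigl(|m_l(L)-a_l|+\Bigl|\int\psi_l\,\dd m_l\Bigr|\Bigr).
\]
As in \eqref{eq:impulse}, the variable $|m_l(L)-a_l|$ has mean $|a_l|$, and it is non-zero with probability at most $|a_l|/\sqrt{\kappa L}\le C\eta/\sqrt\kappa$. The quadratic variation of $m_l$ is dominated by the time which a standard Brownian motion takes to reach $a_l$, and the fourth root of this time has mean $C|a_l|^{1/2}$. The Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities give
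\[
\E|\Delta_L|_L^{1/2}\le C\bigl(\eta^{1/2}\kappa^{-1/4}+\xi^{1/2}\bigr)|\Delta_0|_L^{1/2},
\]
with $C$ independent of $\xi$, $\eta$ and $L$. Choose first $\xi$ and then $\eta$ so that the factor multiplying $|\Delta_0|_L^{1/2}$ is at most $2^{-d/2}/20$, and so that $\eta(2L_0)^{d+1/2}\le\delta$.

\emph{Iteration.} Let $L(y)$ be the least $L\ge L_0$ with $|y|_L\le\eta\sqrt L$. If $L=L(\Delta_0)\ge2L_0$, run one stage of length $L$. Since $|y|_{L'}\le2^d|y|_L$ for $L'\ge L/2$,
\[
L(\Delta_L)\le\max\bigl(L/2,\ 4^d|\Delta_L|_L^2/\eta^2\bigr).
\]
Hence $\E\,L(\Delta_L)^{1/4}\le(2^{-1/4}+\frac1{20})L^{1/4}\le0.9\,L^{1/4}$. On repeating, we almost surely reach $L(\Delta)<2L_0$ after finitely many stages. At that point $|\Delta|\le\eta(2L_0)^{d+1/2}\le\delta$.
\end{proof}

\subsection{The equivalence theorem}

The operator $\mathcal L_T$ is Hilbert--Schmidt. Under null controllability $S(T)$ factors through it, and so is compact. The spectrum of $A$ then consists of isolated eigenvalues of finite algebraic multiplicity, with finitely many in any right half-plane \cite[Section V.3]{EN}. For each eigenvalue $\lambda$ there is a non-zero continuous linear map $\ell:H\to\mathbb C$ with $\ell(S(t)x)=e^{\lambda t}\ell(x)$; we call it an eigenfunctional.

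\begin{thm}\label{thm:main}
Suppose that $U$ is finite-dimensional, or that \textup{(L)} holds. Then the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every pair of starting points has a successful coupling.
\item[\textup{(b)}] Every pair of starting points has a successful switching coupling, and hence a successful equi-filtration coupling.
\item[\textup{(c)}] The equation is null controllable at some time, and the spectrum of $A$ lies in $\{\Re z\le0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (a).

Assume (a), and let $x\in H$. For some integer $n$ the laws of $X_n$ started from $x$ and from $0$ are not mutually singular. By the Cameron--Martin theorem, $S(n)x$ then lies in the range of $\mathcal L_n$. So the sets
\[
\{x:S(n)x=\mathcal L_nu\text{ for some }u\text{ with }\|u\|_{L^2}\le j\},\qquad n,j\ge1,
\]
cover $H$. They are closed by weak compactness, so by Baire's theorem one of them has an interior point. By linearity the equation is null controllable at the corresponding time $n$.

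Suppose that some eigenvalue has $\Re\lambda>0$, with eigenfunctional $\ell$. Then $e^{-\lambda t}\ell(X_t)$ is an $L^2$-bounded martingale, whose limit has mean $\ell(x)$. Under a successful coupling the two limits agree. This is impossible when $\ell(x)\ne\ell(\widetilde x)$, and (c) is proved.

Assume (c). Let $\Pi$ be the finite-rank spectral projection belonging to the imaginary axis. The semigroup is exponentially stable on $\ker\Pi$ \cite[Section V.3]{EN}. The process $\Pi X$ solves a finite-dimensional null controllable equation, driven by the component of $W$ in $(\ker\Pi B)^\perp$. Propositions~\ref{prop:finite} and~\ref{prop:infinite} give local couplings both for $\Pi X$ and for $X$. Choose $\delta$ so small that each succeeds with probability at least $\frac12$ from distance at most $\delta$. Now proceed as follows.
\begin{enumerate}
\item Use Lemma~\ref{lem:neutral} to reach $|\Pi\Delta|\le\delta$, and run the local coupling of $\Pi X$. Repeat until $\Pi\Delta=0$.
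\item Synchronize until $|\Delta|\le\delta$.
\item Run the local coupling of $X$. If it fails, return to the first step. If it succeeds, synchronize for ever.
\end{enumerate}
Each cycle takes a finite time almost surely, and succeeds with conditional probability at least $\frac12$. Together with Lemma~\ref{lem:equi}, this proves (b).
\end{proof}

\subsection{Comparison with maximal coupling}

Burdzy and Kendall \cite{BK} call a coupling efficient if its exponential rate equals the spectral gap. The next theorem shows that in this sense immersion costs nothing.

\begin{thm}\label{thm:rate}
Suppose that the conditions of Theorem~\ref{thm:main} hold, and that the largest real part of an eigenvalue of $A$ is $-\gamma<0$. Then there are switching couplings with
\[
\Prob[\Tc>t]\le e^{-\gamma t+o(t)}\,|x-\widetilde x|\qquad(t\to\infty),
\]
where the term $o(t)$ does not depend on the starting points. Conversely, if $x-\widetilde x$ lies outside a certain proper closed subspace, then every coupling, immersed or not, satisfies $\Prob[\Tc>t]\ge e^{-\gamma t-o(t)}$.
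\end{thm}

\begin{proof}
In stage $j$, synchronize for time $j$ and then run a local coupling for time $T_*$. Stage $n$ ends at time $T_n=\sum_{j\le n}(j+T_*)$. By \eqref{eq:local} and induction, both $\E|\Delta_{T_n}|$ and $\Prob[\Delta_{T_n}\ne0]$ are at most
\[
|x-\widetilde x|\prod_{j\le n}C\|S(j)\| .
\]
For an analytic semigroup $\|S(j)\|=e^{-\gamma j+o(j)}$, so the product is $e^{-\gamma T_n+o(T_n)}$. Since $T_{n+1}/T_n\to1$, the upper bound follows.

Let $\ell$ be an eigenfunctional for an eigenvalue of real part $-\gamma$. The Gaussian variables $\ell(X_t)$ and $\ell(\widetilde X_t)$ are bounded in every $L^q$, uniformly in $t$. So for any coupling H\"older's inequality gives
\[
e^{-\gamma t}|\ell(x-\widetilde x)|=|\E\,\ell(\Delta_t)|\le C_q\,\Prob[\Tc>t]^{1-1/q}.
\]
As $q$ is arbitrary, the lower bound holds whenever $\ell(x-\widetilde x)\ne0$.
\end{proof}

The theorem concerns generic starting points. One cannot expect an immersed coupling to match the total variation distance from every pair; see Banerjee and Kendall \cite{BaK} and Bou-Rabee, Cox and Schieven \cite{BCS}.

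\section{Application to heat equations}\label{sec:examples}

\subsection{Examples}

Every matrix generates an analytic semigroup. So Theorem~\ref{thm:main} contains a complete answer in finite dimensions.

\begin{cor}
An Ornstein--Uhlenbeck process \eqref{eq:main} in $\R^d$ has successful immersed couplings from all pairs of points if and only if the ranges of $B,AB,\dots,A^{d-1}B$ span $\R^d$ and no eigenvalue of $A$ has positive real part.
\end{cor}

For a diagonal equation driven by one Brownian motion the criterion is also explicit.

\begin{cor}\label{cor:diag}
Let $0\le\alpha_1<\alpha_2<\cdots$ with $\inf(\alpha_{j+1}-\alpha_j)>0$, and let $0\ne b\in\ell^2$. The system
\[
\dd X^j=-\alpha_jX^j\,\dd t+b^j\,\dd W\qquad(j\ge1)
\]
has successful equi-filtration couplings from all pairs of points of $\ell^2$ if and only if, for some $c,C>0$,
\[
\sum_j\frac1{1+\alpha_j}<\infty\qquad\text{and}\qquad|b^j|\ge ce^{-C\alpha_j}\ \text{ for all }j .
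\]
Otherwise some pair has no successful coupling of any kind.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} we must show that the two conditions are equivalent to null controllability at some time. Null controllability at time $T$, applied to the $j$th coordinate vector, gives $e^{-\alpha_jT}\le C|b^j|$. Then \eqref{eq:annihilate} shows that $D(\omega+\alpha_j)=0$ for every $j$, so the series converges.

Conversely, under the gap and summability conditions there are $q_j\in L^2[0,1]$ with $\int_0^1e^{-\alpha_is}q_j(s)\,\dd s=\mathbf 1_{i=j}$ and $\|q_j\|\le Ce^{\alpha_j}$ \cite{FR,ABGT}. For large $T$ the series $u=\sum_jx^je^{-\alpha_jT}q_j/b^j$ converges in $L^2$, and $\mathcal L_Tu=S(T)x$.
\end{proof}

Three special cases are worth recording.
\begin{enumerate}
\item Take $\alpha_1=0$ and $b^j=1/j$. Up to a rescaling of coordinates, the system is Brownian motion together with the functionals $\int_0^te^{-\alpha_j(t-s)}\,\dd W_s$. All of them can be coupled at once exactly when the M\"untz condition $\sum_{j\ge2}1/\alpha_j<\infty$ holds.

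\item Consider $\partial_tu=\partial_x^2u$ on $(0,1)$, insulated at one end and with white-noise flux at the other. In the dual of the Sobolev space $H^1(0,1)$ we have $\alpha_j=\pi^2(j-1)^2$ and $|b^j|\asymp1/j$. So the whole temperature profile can be coupled by switching the sign of the flux.

\item Consider the same equation with Dirichlet conditions, and with white noise injected at an interior point $x_0$. Successful couplings exist from all pairs exactly when $|\sin(\pi jx_0)|\ge ce^{-Cj^2}$ for some $c$ and $C$. This includes points at which null controllability fails in short times \cite{Dol}, so Proposition~\ref{prop:finite} is not a consequence of Proposition~\ref{prop:infinite}.
\end{enumerate}

In higher dimensions we use Proposition~\ref{prop:infinite}.

\begin{cor}
Consider the Dirichlet heat equation on a smooth bounded connected domain in $\R^d$, driven by space-time white noise on a non-empty open subset $O$. Every pair of initial conditions has a successful equi-filtration coupling. It can be chosen to satisfy the bound of Theorem~\ref{thm:rate}, with $\gamma$ the first Dirichlet eigenvalue.
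\end{cor}

\begin{proof}
Let $A$ be the Dirichlet Laplacian and $U=L^2(O)$. Let $H$ be the completion of $L^2$ in the norm $\|(-A)^{-\beta}\cdot\|_{L^2}$, where $\beta>d/4$. Then the inclusion $B:U\to H$ is Hilbert--Schmidt. Initial data in $L^2$ can be controlled to zero from $O$ in any time $t\le1$ at cost at most $e^{C/t}$ \cite{LR,FZ}. Free evolution for time $t/2$ maps $H$ to $L^2$ with norm at most $Ct^{-\beta}$. So (L) holds with $\Phi(t)=C/t$.
\end{proof}

\subsection{A counterexample without parabolicity}

Consider the delay equation
\begin{equation}\label{eq:delay}
\dd Z_t=(-2Z_t+Z_{t-1})\,\dd t+\dd W_t .
\end{equation}
It has the form \eqref{eq:main} on $H=\R\times L^2[-1,0]$ with $U=\R$, except that its semigroup is not analytic.

\begin{prop}
Equation \eqref{eq:delay} has successful couplings from all pairs of starting points. Under any immersed coupling from distinct starting points, $\Tc=\infty$ almost surely.
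\end{prop}

\begin{proof}
The difference $z$ of two synchronized solutions solves $z'(t)=-2z(t)+z(t-1)$, and so decays exponentially. Multiply $z$ by a translate of a fixed smooth function which falls from $1$ to $0$ during $[n,n+1]$. The product solves the same equation with a forcing term supported in $[n,n+2]$, whose $L^2$ norm tends to zero. By the Cameron--Martin theorem, the laws of the two paths after time $n+1$ merge in total variation. Goldstein's theorem \cite{Gol}, applied to the sequence of unit path segments, gives a successful coupling.

Under an immersed coupling, $V=Z-\widetilde Z$ is a continuous semimartingale with finite variation part $\int(-2V_s+V_{s-1})\,\dd s$. Suppose that $V$ vanishes on $[t,\infty)$ for some $t\ge0$. Its quadratic variation is then constant on that interval. Hence so is its martingale part, and hence so is its finite variation part. It follows that $V=0$ almost everywhere on $[t-1,\infty)$. Repeating the argument shows that the starting points coincide.
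\end{proof}

\section{Conclusion}\label{sec:conclusion}

For linear parabolic equations driven by finitely many Brownian motions, switching between reflection and synchronization couples all pairs of starting points whenever any method does. In the stable case it also attains the best exponential rate. The following questions are not answered here.
\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold for infinite-dimensional noise without condition (L)? We have neither a proof nor a counterexample.
\item Is there an exact immersed coupling for a nonlinear heat equation with boundary noise? The difference then solves a linear equation whose coefficients depend on future noise, so a round cannot be planned at its start.
\item Which non-analytic semigroups allow immersed coupling? The eigenvalues of \eqref{eq:delay} recede along logarithmic curves, while those treated here lie in a sector. The range between these is open.
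\item What is the best polynomial tail for $\Tc$ when neutral modes are present? Lemma~\ref{lem:neutral} makes no attempt to be sharp.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABGT} F. Ammar-Khodja, A. Benabdallah, M. Gonz\'alez-Burgos and L. de Teresa (2011). The Kalman condition for the boundary controllability of coupled parabolic systems. Bounds on biorthogonal families to complex matrix exponentials. \emph{J. Math. Pures Appl.} \textbf{96} 555--590.

\bibitem{BaK} S. Banerjee and W.S. Kendall (2016). Coupling the Kolmogorov diffusion: maximality and efficiency considerations. \emph{Adv. in Appl. Probab.} \textbf{48A} 15--35.

\bibitem{BCK} G. Ben Arous, M. Cranston and W.S. Kendall (1995). Coupling constructions for hypoelliptic diffusions: two examples. \emph{Proc. Sympos. Pure Math.} \textbf{57} 193--212.

\bibitem{BCS} N. Bou-Rabee, S. Cox and R. Schieven (2026). On couplings for kinetic Langevin diffusions. arXiv:2605.31088.

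\bibitem{BK} K. Burdzy and W.S. Kendall (2000). Efficient Markovian couplings: examples and counterexamples. \emph{Ann. Appl. Probab.} \textbf{10} 362--409.

\bibitem{CK} E. Candellero and W.S. Kendall (2018). Coupling of Brownian motions in Banach spaces. \emph{Electron. Commun. Probab.} \textbf{23}. arXiv:1705.08300.

\bibitem{DDT} G. Da Prato, A. Debussche and L. Tubaro (2005). Coupling for some partial differential equations driven by white noise. \emph{Stochastic Process. Appl.} \textbf{115} 1384--1407.

\bibitem{DZ} G. Da Prato and J. Zabczyk (2014). \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed. Cambridge Univ. Press.

\bibitem{Dol} S. Dolecki (1973). Observability for the one-dimensional heat equation. \emph{Studia Math.} \textbf{48} 291--305.

\bibitem{Dud} R.M. Dudley (1977). Wiener functionals as It\^o integrals. \emph{Ann. Probab.} \textbf{5} 140--141.

\bibitem{EN} K.-J. Engel and R. Nagel (2000). \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer.

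\bibitem{FR} H.O. Fattorini and D.L. Russell (1971). Exact controllability theorems for linear parabolic equations in one space dimension. \emph{Arch. Rational Mech. Anal.} \textbf{43} 272--292.

\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua (2000). The cost of approximate controllability for heat equations: the linear case. \emph{Adv. Differential Equations} \textbf{5} 465--514.

\bibitem{Gol} S. Goldstein (1979). Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{46} 193--204.

\bibitem{Haa} M. Haase (2006). \emph{The Functional Calculus for Sectorial Operators}. Birkh\"auser.

\bibitem{HMS} M. Hairer, J.C. Mattingly and M. Scheutzow (2011). Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} \textbf{149} 223--259.

\bibitem{K07} W.S. Kendall (2007). Coupling all the L\'evy stochastic areas of multidimensional Brownian motion. \emph{Ann. Probab.} \textbf{35} 935--953.

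\bibitem{K15} W.S. Kendall (2015). Coupling, local times, immersions. \emph{Bernoulli} \textbf{21} 1014--1046.

\bibitem{KP} W.S. Kendall and C.J. Price (2004). Coupling iterated Kolmogorov diffusions. \emph{Electron. J. Probab.} \textbf{9} 382--410.

\bibitem{LR} G. Lebeau and L. Robbiano (1995). Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations} \textbf{20} 335--356.

\bibitem{PZ} E. Priola and J. Zabczyk (2003). Null controllability with vanishing energy. \emph{SIAM J. Control Optim.} \textbf{42} 1013--1032.

\bibitem{SNF} B. Sz.-Nagy and C. Foias (1970). \emph{Harmonic Analysis of Operators on Hilbert Space}. North-Holland.

\end{thebibliography}

\end{document}
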